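\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of the $L^4$-norm bound in the depth aspect]{A short proof of the $L^4$-norm bound for newforms in the depth aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

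\begin{abstract}
Fischer has shown that an $L^2$-normalised newform $f$ of odd prime power level $p^n$, with trivial central character and bounded spectral parameters, satisfies $\|f\|_4\ll_{p,\eps}p^{n\eps}$. We give a short proof which needs no evaluation of the $p$-adic Whittaker function away from the diagonal, and which also covers $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

The $L^4$-norm of an eigenfunction measures how far its mass can concentrate, and on arithmetic surfaces one expects almost no concentration. For Hecke--Maa{\ss} forms on $\SL_2(\Z)$ with spectral parameter $t\to\infty$, Ki \cite{Ki} confirmed this by proving the bound $O_\eps(t^\eps)$, and a recent preprint of Zhu \cite{Zhu} gives an asymptotic formula.

In the \emph{depth aspect}, the weight and the Laplace eigenvalue stay bounded while the level runs through the powers of a prime. The counterpart of Ki's bound in this setting is due to Fischer \cite[Theorem 1.1]{Fischer}, and our purpose is to give a short proof of it. Norms are taken with respect to the hyperbolic probability measure on $\Gamma_0(p^n)\backslash\mathbb{H}$.

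\begin{theorem}\label{main}
Let $p$ be a prime, and let $f$ be a holomorphic or Maa{\ss} newform of level $p^n$ with trivial central character, bounded spectral parameters and $\|f\|_2=1$. Then $\|f\|_4\ll_{p,\eps}p^{n\eps}$ for every $\eps>0$. More precisely, $\|f\|_4\ll_\eps p^{3+n\eps}$ when $n\geq 2$.
\end{theorem}

\noindent
In \cite{Fischer}, the prime $p$ is odd, and the explicit bound has $p^{10}$ in place of $p^3$.

Both Ki and Fischer integrate the Fourier expansion over a Siegel domain and control the Hecke eigenvalues through their fourth moment. We keep this framework. What remains is a local problem, and it occupies most of \cite{Fischer}. There the representations of $\GL_2(\Q_p)$ are classified, the Whittaker newvector is evaluated range by range using stationary phase and the $p$-adic Airy function, and integrals of products of four of its values are then estimated in each range.

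We solve the local problem without these computations. In the Kirillov model, the newvector is the indicator function of $\Z_p^\times$. We cut it into the indicator functions $v_\alpha$ of the residue classes $\alpha$ modulo $r=p^{\lceil n/4\rceil}$. After balancing, each $v_\alpha$ is an eigenvector of the principal congruence subgroup of level $r$, and the eigencharacters lie on a hyperbola modulo $r$. Two elementary steps follow.

\begin{enumerate}
\item[(i)] Since the hyperbola is curved, four pieces interact only if they nearly coincide in pairs. The fourth moment is therefore bounded by that of a square function.
\item[(ii)] The square of the square function is a weighted sum of indicator functions of `tubes' in $\GL_2(\Z_p)$. The overlap of two tubes is read off from a $2\times2$ determinant.
\end{enumerate}

\begin{remark}
This two-step scheme is borrowed from the work of Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba} on Fourier multipliers in the plane. Related Kakeya--Nikodym estimates for Laplace eigenfunctions were proved by Sogge \cite{Sogge} and Blair--Sogge \cite{BlairSogge}, and Hou--Huang \cite{HouHuang} apply such estimates to Hecke--Maa{\ss} forms of large eigenvalue. Marshall \cite{Marshall} had earlier carried Sogge's $L^q$-bounds over to the level aspect.
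\end{remark}

\begin{remark}
The $v_\alpha$ are essentially the microlocal lifts of Nelson \cite{Nelson} and the minimal vectors of Hu--Nelson--Saha \cite{HNS}. Expanding a newvector in such vectors is also a known device, see \cite{HuSaha} and, for the point of view of the orbit method, \cite{AssingToma}. We derive the properties we need directly from the Kirillov model, so that all representations are treated at once.
\end{remark}

\subsection{Structure of the paper}
Sections \ref{sec:classical}--\ref{sec:adelic} recall standard facts and reduce Theorem \ref{main} to a local inequality, Proposition \ref{local}. The newvector is decomposed in Section \ref{sec:decomp}. Steps (i) and (ii) are carried out in Sections \ref{sec:square} and \ref{sec:geometry}, and they are combined in Section \ref{sec:end}.

\subsection{Notation}
We put $N=p^n$ and $e(x)=e^{2\pi ix}$. Implied constants may depend on $\eps$ and on the bound for the spectral parameters, but not on $p$ or $n$. If $x$ is a scalar or a matrix over $\Z_p$ or $\Z/r\Z$, then $(x,r)$ is the largest divisor of $r$ that divides every entry of $x$. We write
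\[
n(x)=\sm{1}{x}{0}{1},\qquad \bar n(x)=\sm{1}{0}{x}{1},\qquad a(y)=\sm{y}{0}{0}{1}.
\]
The groups $K=\GL_2(\Z_p)$ and $\Z_p^\times$ have volume $1$, and $K(d)=1+dM_2(\Z_p)$ for $d=p,p^2,\dots$.

\section{Classical automorphic forms}\label{sec:classical}

Up to scaling, each level has only finitely many newforms with bounded spectral parameters. We may therefore assume from now on that $n\geq2$, and that $n\geq5$ if $p=2$.

A holomorphic form of weight $\kappa$ is understood to include the factor $y^{\kappa/2}$. In all cases we then have
\begin{equation}\label{fourier}
f(x+iy)=\rho\sum_{m\neq0}\frac{\lambda(|m|)}{\sqrt{|m|}}W_\infty(my)e(mx),
\end{equation}
where the $\lambda(m)\in\R$ are the Hecke eigenvalues, which vanish for $p\mid m$, and the archimedean Whittaker function is normalised by $\int_{\R}|W_\infty(y)|^2\,dy/|y|=1$. We use three standard bounds:
\begin{gather}
\rho\ll N^\eps,\label{rho}\\
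W_\infty(y)\ll|y|^{1/3}(1+|y|)^{-2},\label{arch}\\
\sum_{m\geq1}\lambda(m)^4m^{-1-\eps}\ll N^\eps.\label{hecke}
\end{gather}
The first follows from the Rankin--Selberg formula $|\rho|^2L(1,\ad f)\asymp1$ and the bound $L(1,\ad f)\gg N^{-\eps}$ of Hoffstein--Lockhart \cite{HL}. The second follows from \cite[Proposition 3.2.3]{MV} with the Kim--Sarnak exponent $7/64$ \cite[Appendix 2]{Kim}, as $1/2-7/64>1/3$.

We recall why \eqref{hecke} holds uniformly in the level. It is clear for dihedral $f$, where $|\lambda(m)|$ is at most the divisor function $\tau(m)$. Otherwise the adjoint lift $\Pi$ of $f$ is cuspidal \cite{GJ}, the series $\log L(s,\Pi\times\tilde\Pi)$ has non-negative coefficients, and $L(1+\eps,\Pi\times\tilde\Pi)\ll N^{\eps/2}$ by \cite[Theorem 2]{Li}; see \cite[Lemmas 3.1 and 3.2]{HT}. At a prime $\ell\neq p$, the coefficient is $\lambda(\ell^2)^2$, and $\lambda(\ell)^4\leq2+2\lambda(\ell^2)^2$. Since $|\lambda(m)|\leq\tau(m)m^{7/64}$, higher prime powers contribute a bounded factor to the Euler product of \eqref{hecke}. The sum is thus
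\[
\ll\exp\Big(\sum_{\ell}\lambda(\ell)^4\ell^{-1-\eps}\Big)\leq\zeta(1+\eps)^2L(1+\eps,\Pi\times\tilde\Pi)^2\ll N^\eps.
\]

\section{Balancing}\label{sec:balancing}

Let $\pi_p$ be the component at $p$ of the representation generated by $f$. Let $\psi_p$ be the component at $p$ of the character of $\A/\Q$ that equals $e(x)$ on $\R$; its kernel is $\Z_p$. We realise $\pi_p$ in its $\psi_p$-Kirillov model, which is a space of functions on $\Q_p^\times$, and use only the following facts about it \cite{Godement,Casselman,Schmidt}.
\begin{itemize}
\item Scalar matrices act trivially, and $(\pi_p(n(x)a(y))u)(t)=\psi_p(xt)u(yt)$.
\item The inner product $\langle u,u'\rangle=\int_{\Q_p^\times}u\overline{u'}\,d^\times t$ converges and is invariant under $\GL_2(\Q_p)$. We write $\|u\|$ for its norm.
\item As $n\geq2$ and the central character is trivial, the newvector is $v=\mathbf{1}_{\Z_p^\times}$. It is fixed by $\pi_p(\bar n(x))$ if and only if $x\in N\Z_p$.
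\end{itemize}

Put $r=p^{\lceil n/4\rceil}$, the least power of $p$ with $N\mid r^4$. By our assumptions on $n$, we have $r^2\leq N$ and $r\in2p\Z_p$, and $r$ has at most $n$ divisors. Much as in \cite{Marshall,Fischer}, we balance the newvector by conjugating the action, and write
\[
gu:=\pi_p\big(a(r^2)^{-1}g\,a(r^2)\big)u,\qquad \psi(x):=\psi_p(x/r^2).
\]
Then $\psi$ has kernel $r^2\Z_p$, and
\begin{gather}
(n(x)a(y)u)(t)=\psi(xt)u(yt),\label{kirillov}\\
\bar n(x)v=v\iff r^2x\in N\Z_p.\label{new}
\end{gather}
In particular, $v$ is fixed by $K(r^2)$. So is $kv$ for every $k\in K$, and hence $kv$ is supported in $\Z_p$ by \eqref{kirillov}.

\section{Adelisation}\label{sec:adelic}

Let $\Phi$ be the adelisation of $f$. For $z=x+iy$, let $g_z=n(x)a(y)\in\GL_2(\R)$, and for non-zero $q\in\Z[1/p]$, let $q'=|q||q|_p$ be the prime-to-$p$ part of $|q|$. The Whittaker expansion of $\Phi$ (see \cite[Section 3.5]{Bump}) extends \eqref{fourier} to
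\[
\Phi(g_zg)=\rho\sum_{0\neq q\in\Z[1/p]}(\pi_p(g)v)(q)\frac{\lambda(q')}{\sqrt{q'}}W_\infty(qy)e(qx)\qquad(g\in\GL_2(\Q_p)).
\]
We take $g=ka(r^2)$ with $k\in K$, and $q=m/r^2$. This gives
\begin{equation}\label{expansion}
\Phi(g_zka(r^2))=\sum_{0\neq m\in\Z}\gamma_m(z)\,(kv)(m),
\end{equation}
where
\[
\gamma_m(z)=\rho\frac{\lambda(m')}{\sqrt{m'}}W_\infty\Big(\frac{my}{r^2}\Big)e\Big(\frac{mx}{r^2}\Big).
\]
Now $\|f\|_4^4$ is the mean of $|\Phi|^4$ on $\PGL_2(\Q)\backslash\PGL_2(\A)$, and right translation by $a(r^2)\in\GL_2(\Q_p)$ does not change this mean. After averaging over $K$, the translate descends to $\SL_2(\Z)\backslash\mathbb{H}$ by strong approximation. Therefore
\begin{equation}\label{siegel}
\|f\|_4^4\leq\frac3\pi\int_{1/2}^\infty\int_{-1/2}^{1/2}\int_K|\Phi(g_zka(r^2))|^4\,dk\,\frac{dx\,dy}{y^2}.
\end{equation}
The next proposition bounds the integral over $K$ for each $z$ separately.

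\begin{proposition}\label{local}
Put $\omega_m=1+|m|/r^2$. For every absolutely summable sequence of complex numbers $\gamma_m$, indexed by the non-zero integers, we have
\[
\int_K\Big|\sum_{m\neq0}\gamma_m\,(kv)(m)\Big|^4dk\ll np^{12}r^2\sum_{m\neq0}\omega_m^5|m|_p|\gamma_m|^4.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{local}]
By \eqref{arch},
\[
\int_{1/2}^\infty\Big|W_\infty\Big(\frac{my}{r^2}\Big)\Big|^4\frac{dy}{y^2}
\ll\frac{|m|}{r^2}\int_{|m|/(2r^2)}^\infty\frac{dy}{y^{2/3}(1+y)^8}\ll\frac{|m|}{r^2}\,\omega_m^{-6}.
\]
We insert \eqref{expansion} into \eqref{siegel} and apply the proposition. Since $|m||m|_p=m'$, the result is
\[
\|f\|_4^4\ll np^{12}|\rho|^4\sum_{m\neq0}\frac{\lambda(m')^4}{m'\omega_m}.
\]
For $0<\eps\leq1$, we have $\omega_m^{-1}\leq(N/|m|)^\eps$. Writing $m=\pm p^im'$, we bound the last sum by
\[
2N^\eps\sum_{i\geq0}p^{-i\eps}\sum_{m'\geq1}\lambda(m')^4(m')^{-1-\eps}.
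\]
By \eqref{rho}, \eqref{hecke} and $n\ll N^\eps$, it follows that $\|f\|_4^4\ll p^{12}N^{7\eps}$.
\end{proof}

\section{Decomposing the newvector}\label{sec:decomp}

The group $K(r)/K(r^2)$ is abelian. Its characters are $1+X\mapsto\psi(\tr\xi X)$, where $\xi=(\xi_{ij})$ runs through $M_2(\Z/r\Z)$. Let
\[
V_\xi=\{u\,:\,(1+X)u=\psi(\tr\xi X)u\text{ for all }X\in rM_2(\Z_p)\}
\]
be the corresponding eigenspaces in the Kirillov model. They are mutually orthogonal, and $kV_\xi=V_{k\xi k^{-1}}$ for $k\in K$. Taking $1+X=n(r)$ and using \eqref{kirillov}, we see that
\begin{equation}\label{support}
\text{every }u\in V_\xi\text{ is supported in }\xi_{21}+r\Z_p.
\end{equation}

\begin{lemma}\label{hyperbola}
There is an integer $c$ with $p^4\nmid c$ such that, for all $\alpha\in\Z_p^\times$,
\[
V_{\xi_\alpha}=\C v_\alpha,\qquad\text{where}\quad
\xi_\alpha=\begin{pmatrix}0&c/\alpha\\ \alpha&0\end{pmatrix}\quad\text{and}\quad v_\alpha=\mathbf{1}_{\alpha+r\Z_p}.
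\]
\end{lemma}

\begin{proof}
Being fixed by $K(r^2)$, the vector $v$ is a sum of components in the spaces $V_\xi$. Only $\xi$ with zero diagonal occur, because $v$ is fixed by the diagonal matrices in $K(r)$. Some component is non-zero at $t=1$, and by \eqref{support} it has $\xi=\sm{0}{c}{1}{0}$ for some $1\leq c\leq r$. With this $c$, we have $V_{\xi_1}\neq0$.

Every $u\in V_{\xi_1}$ is supported in $1+r\Z_p$ and fixed by $a(1+r\Z_p)$, so it is a multiple of $v_1$. This settles the case $\alpha=1$. The general case follows from
\begin{equation}\label{torus}
a(\alpha)^{-1}v_1=v_\alpha,\qquad a(\alpha)^{-1}\xi_1a(\alpha)=\xi_\alpha.
\end{equation}

Suppose that $p^4\mid c$. Then $p^4\mid r$, so $x=r^2/p^4$ lies in $r\Z_p$, and $\bar n(x)v_\alpha=\psi(cx/\alpha)v_\alpha=v_\alpha$ for all $\alpha$. Hence $\bar n(x)$ fixes $v$. By \eqref{new}, we get $N\mid(r/p)^4$, contrary to the choice of $r$.
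\end{proof}

Pieces that lie close together are joint eigenvectors of some further elements of $K$.

\begin{lemma}\label{eigenvalue}
Let $s\in p\Z_p$. There is a number $\chi(s)$ of modulus $1$ such that
\[
(1+s\xi_\beta)v_\alpha=\chi(s)\,\psi\bigg(\frac{cs}{1-cs^2}\Big(\frac\alpha\beta+\frac\beta\alpha-2\Big)\bigg)v_\alpha
\]
for all $\alpha,\beta\in\Z_p^\times$ with $s(\alpha-\beta)\in r\Z_p$.
\end{lemma}

\begin{proof}
The element $g_\alpha=1+s\xi_\alpha$ of $K$ commutes with $\xi_\alpha$, so it acts on the line $V_{\xi_\alpha}$ by a scalar $\chi(s)$ of modulus $1$. By \eqref{torus}, this scalar does not depend on $\alpha$. Since $\xi_\alpha^2=c$, we have $g_\beta=g_\alpha(1+X)$ with
\[
X=\frac{s}{1-cs^2}(1-s\xi_\alpha)(\xi_\beta-\xi_\alpha)\in rM_2(\Z_p).
\]
Thus $g_\beta v_\alpha=\chi(s)\psi(\tr\xi_\alpha X)v_\alpha$. It remains to note that
\[
\tr\big((\xi_\alpha-cs)(\xi_\beta-\xi_\alpha)\big)=\tr(\xi_\alpha\xi_\beta)-2c=c\Big(\frac\alpha\beta+\frac\beta\alpha-2\Big).\qedhere
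\]
\end{proof}

Let $\mathcal{O}\subset M_2(\Z/r\Z)$ be the $K$-conjugacy class of $\xi_1$, and put $V=\bigoplus_{\xi\in\mathcal{O}}V_\xi$. This is a finite orthogonal sum of lines. It is stable under $K$ and contains $v$. For non-zero $t\in\Z_p$, let $R_t\in V$ be the vector such that $\langle u,R_t\rangle=u(t)$ for all $u\in V$.

\begin{lemma}\label{kernel}
The function $R_t$ is supported in $t+r^2\Z_p$, and $\|R_t\|^2\leq4pr^2/(t,r)$.
\end{lemma}

\begin{proof}
By \eqref{kirillov} and unitarity, $n(1)R_t=\psi(t)R_t$, which gives the support. Similarly $a(y)R_t=R_{t/y}$ for $y\in\Z_p^\times$, so $\|R_t\|$ depends only on $|t|_p$. Choose unit vectors $u_\xi\in V_\xi$, and average the identity $\|R_t\|^2=\sum_{\xi\in\mathcal{O}}|u_\xi(t)|^2$ over $t\Z_p^\times$. By \eqref{support}, we obtain
\[
\|R_t\|^2=\sum_{\xi\in\mathcal{O}}\int_{t\Z_p^\times}|u_\xi(y)|^2\,d^\times y\leq\#\{\xi\in\mathcal{O}\,:\,(t,r)\mid\xi_{21}\}.
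\]
Each $\xi\in\mathcal{O}$ has the form $\sm{x}{y}{b}{-x}$ with $x^2+by\equiv c\pmod r$. There are $r/(t,r)$ choices for $b$. Fix one, and put $d=(b,r)$. A unit has at most $4$ square roots modulo any power of $p$, and since $p^4\nmid c$, it follows that $c$ has at most $4p$ square roots modulo $d$. This leaves at most $4pr/d$ choices for $x$, each with $d$ choices for $y$.
\end{proof}

\section{The square function}\label{sec:square}

We work on a single arc of the hyperbola. Let $A$ be the set of residue classes modulo $r$ that are contained in $1+2p\Z_p$. The point of this restriction is that
\begin{equation}\label{arc}
\alpha+\beta\in2\Z_p^\times\qquad\text{for }\alpha,\beta\in1+2p\Z_p.
\end{equation}
Put $D=|2c|_p^{-1}\leq2p^3$. In this section and the next, we fix $w\in V$ and define functions on $K$ by
\[
F_\alpha(k)=\langle kv_\alpha,w\rangle,\qquad S(k)=\sum_{\alpha\in A}|F_\alpha(k)|^2.
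\]

\begin{lemma}\label{square}
We have $\int_K|\langle kv,w\rangle|^4\,dk\leq2p^4D\int_KS(k)^2\,dk$.
\end{lemma}

\begin{proof}
The vector $v$ is a sum of at most $p$ translates of $\sum_{\alpha\in A}v_\alpha$ by elements $a(y)\in K$. It therefore suffices to show that $\int_K|\sum_{\alpha\in A}F_\alpha|^4\leq2D\int_KS^2$. Expand the fourth power, and consider a term
\[
I=\int_KF_{\alpha_1}F_{\alpha_2}\overline{F_{\alpha_3}F_{\alpha_4}}\,dk\neq0.
\]
The substitution $k\mapsto kn(r)$ multiplies the integrand by $\psi(r(\alpha_1+\alpha_2-\alpha_3-\alpha_4))$, which must then equal $1$. Hence we can choose representatives in $1+2p\Z_p$ with $\alpha_1+\alpha_2=\alpha_3+\alpha_4$. After exchanging $\alpha_3$ and $\alpha_4$ if necessary, we have $|\alpha_1-\alpha_3|_p\leq|\alpha_1-\alpha_4|_p$. We claim that
\begin{equation}\label{diagonal}
2c(\alpha_1-\alpha_3)\equiv0\pmod r.
\end{equation}

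This is clear if $r\mid\alpha_1-\alpha_4$. Otherwise $s=r/(\alpha_1-\alpha_4)$ lies in $p\Z_p$, and $s(\alpha_i-\alpha_1)\in r\Z_p$ for all four indices $i$. Substitute $k\mapsto k(1+s\xi_{\alpha_1})$, and apply Lemma \ref{eigenvalue} with $\beta=\alpha_1$. The factors $\chi(s)$ cancel, as do the terms $\alpha_i/\alpha_1-2$. Since $I\neq0$, the remaining phase must be trivial, so $r^2$ divides
\begin{align*}
cs\Big(\frac1{\alpha_1}+\frac1{\alpha_2}-\frac1{\alpha_3}-\frac1{\alpha_4}\Big)
&=cs\,\frac{(\alpha_1+\alpha_2)(\alpha_1-\alpha_3)(\alpha_1-\alpha_4)}{\alpha_1\alpha_2\alpha_3\alpha_4}\\
&=cr\,\frac{(\alpha_1+\alpha_2)(\alpha_1-\alpha_3)}{\alpha_1\alpha_2\alpha_3\alpha_4}.
\end{align*}
In view of \eqref{arc}, this proves \eqref{diagonal}.

Up to the order of $\alpha_3$ and $\alpha_4$, every non-zero term thus has $\alpha_3=\alpha_1+\delta$ and $\alpha_4=\alpha_2-\delta$, where $\delta$ is one of the at most $D$ solutions of $2c\delta\equiv0\pmod r$. For each $\delta$, the Cauchy--Schwarz inequality gives
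\[
\sum_{\alpha_1}|F_{\alpha_1}F_{\alpha_1+\delta}|\sum_{\alpha_2}|F_{\alpha_2}F_{\alpha_2-\delta}|\leq S^2,
\]
where all indices are restricted to $A$. The lemma follows.
\end{proof}

\section{Geometric considerations}\label{sec:geometry}

To each $\xi\in\mathcal{O}$ we attach the tube
\[
T_\xi=\{k\in K\,:\,k^{-1}\xi k\equiv\xi_\alpha\ (\mathrm{mod}\ r)\text{ for some }\alpha\in A\}.
\]
Let $w_\xi$ be the component of $w$ in $V_\xi$. The vector $kv_\alpha$ lies in $V_{k\xi_\alpha k^{-1}}$, and $\|v_\alpha\|^2\leq2/r$. Hence
\begin{equation}\label{tubes}
S(k)\leq\frac2r\sum_{\xi\in\mathcal{O}}\|w_\xi\|^2\,\mathbf{1}_{T_\xi}(k).
\end{equation}

\begin{lemma}\label{overlap}
For $\xi,\eta\in\mathcal{O}$, we have $\vol(T_\xi\cap T_\eta)\leq2D\,(\xi-\eta,r)/r^2$.
\end{lemma}

\begin{proof}
Neither side changes when $\xi$ and $\eta$ are conjugated by the same element of $K$. If the intersection is non-empty, we may therefore assume that $\xi=\xi_\alpha$ and $\eta=\xi_\beta$ with $\alpha,\beta\in1+2p\Z_p$. Then $(\xi-\eta,r)=(\alpha-\beta,r)$.

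Let $k\in T_\xi\cap T_\eta$ have columns $k_1=\binom{x}{y}$ and $k_2$. We have $\xi_\alpha k\equiv k\xi_{\alpha'}\pmod r$ for some $\alpha'\in A$, and comparing first columns gives $\xi_\alpha k_1\equiv\alpha'k_2$. In the same way, $\xi_\beta k_1$ is a multiple of $k_2$ modulo $r$. Hence
\[
0\equiv\det(\xi_\alpha k_1,\xi_\beta k_1)=\det\begin{pmatrix}cy/\alpha&cy/\beta\\ \alpha x&\beta x\end{pmatrix}=cxy\,\frac{\beta^2-\alpha^2}{\alpha\beta}\pmod r.
\]
One of $x$ and $y$ is a unit, so by \eqref{arc} the other is divisible by $d=r/(2c(\alpha-\beta),r)$. This condition on $k_1$ defines a union of cosets $k\,n(\Z_p)$ of total volume at most $2/d\leq2D(\alpha-\beta,r)/r$.

Finally, $T_\xi$ occupies a proportion at most $1/r$ of each coset. Indeed, if $k$ and $kn(t)$ both lie in $T_\xi$, then $k_2$ and $k_2+tk_1$ are both unit multiples of $\xi_\alpha k_1$ modulo $r$, which forces $r\mid t$.
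\end{proof}

\begin{lemma}\label{kakeya}
For $b\in\Z/r\Z$, put $M_b=\|w\mathbf{1}_{b+r\Z_p}\|^2$. Then
\[
\int_KS(k)^2\,dk\leq\frac{8Dn}{r^3}\sum_{b\bmod r}M_b^2.
\]
\end{lemma}

\begin{proof}
By \eqref{support}, $M_b$ is the sum of $\|w_\xi\|^2$ over the $\xi\in\mathcal{O}$ with $\xi_{21}=b$. We square \eqref{tubes}, integrate, and use Lemma \ref{overlap} together with $(\xi-\eta,r)\leq(\xi_{21}-\eta_{21},r)$. This yields
\[
\int_KS(k)^2\,dk\leq\frac{8D}{r^4}\sum_{b,b'\bmod r}M_bM_{b'}\,(b-b',r).
\]
Now apply $M_bM_{b'}\leq\frac12(M_b^2+M_{b'}^2)$ and $\sum_{b\bmod r}(b,r)\leq r\tau(r)\leq rn$.
\end{proof}

\section{The proof of Proposition \ref{local}}\label{sec:end}

Take $w=\sum_{m\neq0}\overline{\gamma_m}R_m$. This series converges in $V$ by Lemma \ref{kernel}, and $\langle kv,w\rangle=\sum_m\gamma_m\,(kv)(m)$. By the same lemma, the restriction of $w$ to a class $h+r^2\Z_p$ is
\[
w^{(h)}=\sum_{m\equiv h\bmod r^2}\overline{\gamma_m}R_m.
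\]
Each $M_b$ is a sum of $r$ of the numbers $\|w^{(h)}\|^2$, so $\sum_bM_b^2\leq r\sum_h\|w^{(h)}\|^4$. As $D\leq2p^3$, Lemmas \ref{square} and \ref{kakeya} give
\begin{equation}\label{almost}
\int_K|\langle kv,w\rangle|^4\,dk\ll\frac{np^{10}}{r^2}\sum_{h\bmod r^2}\|w^{(h)}\|^4.
\end{equation}
The sum of $\omega_m^{-4/3}$ over a residue class modulo $r^2$ is $O(1)$. By H\"older's inequality and Lemma \ref{kernel}, we therefore have
\[
\sum_{h\bmod r^2}\|w^{(h)}\|^4\ll\sum_{m\neq0}\omega_m^4|\gamma_m|^4\|R_m\|^4\ll p^2r^4\sum_{m\neq0}\frac{\omega_m^4|\gamma_m|^4}{(m,r)^2}.
\]
It remains to check that $(m,r)^{-2}\leq|m|_p\,\omega_m$. If $r\nmid m$, the left-hand side is $|m|_p^2\leq|m|_p$. If $r\mid m$, it is $r^{-2}\leq|m|_p|m|/r^2$. Inserting these bounds into \eqref{almost} proves Proposition \ref{local}, and with it Theorem \ref{main}. \qed

\end{document}
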